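\documentclass[10pt,a4paper,twoside]{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zm}[1]{\mathbb{Z}/#1\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title{Dense images of finite subsets of a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary: 11J71, 11K38, Secondary: 11H31, 11L07}
\keywords{Glasner property, Uniform dilations, Farey points, Kakeya sets}

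\begin{abstract}
  We prove that, when $L<N$, every set of $\eps^{-N-1-o(1)}$ points
  of~$\T^N$ is sent onto an $\eps$-dense subset of~$\T^L$ by some
  integer matrix. The exponent $N+1$ is optimal. This determines the
  exponent in the higher-dimensional Glasner problem of Kelly and L\^e
  whenever the dimension drops. When $L=N\ge2$, we locate the exponent
  between $N+1$ and $N+1+1/(N-1)$.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $\T=\R/\Z$. A subset of~$\T^L$ is \emph{$\eps$-dense} when it
meets every closed cube of side~$2\eps$. S.~Glasner proved
in~\cite{Glasner} that every infinite subset~$X$ of~$\T$ has an
$\eps$-dense dilate~$nX$. A large enough finite set has the same
property, and the problem is to say how large. D.~Berend \& Y.~Peres
showed in~\cite{BP} that $\gg\eps^{-2}$ points are required. N.~Alon \&
Y.~Peres proved in~\cite{AP} that $\Ocal_\delta(\eps^{-2-\delta})$
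points are enough for any $\delta>0$, so the exponent is~$2$.

M.~Kelly \& T.\,H.~L\^e carried the problem to higher dimensions
in~\cite{KL}. Let $k_{N,L}(\eps)$ be the least integer~$k$ such that,
for every $X\subset\T^N$ with at least $k$~points, there is an
$L\times N$ integer matrix~$T$ for which $TX$ is $\eps$-dense
in~$\T^L$. They obtained $k_{N,L}(\eps)\ll\eps^{-3LN}$. C.~Dong proved
in~\cite{Dong} that $k_{N,N}(\eps)\ll_\delta\eps^{-4N-\delta}$ for
$N\ge2$, even with $T\in\SL_N(\Z)$. Thinner families of matrices have
been studied, with larger exponents, by K.~Bulinski \& A.~Fish
in~\cite{BF}, by I.\,E.~Shparlinski in~\cite{Shparlinski} and by
A.~Rajchert in~\cite{Rajchert}. As far as we know, the true exponent
has not been determined in the literature for any pair
$(N,L)\neq(1,1)$. We determine it for all pairs with $L<N$.

\subsection*{A test case}
The maps from~$\T^3$ to~$\T^2$ already display all the difficulties.
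\begin{thm}
  \label{test}
  Let $\delta>0$ and let $\eps$ be small enough. Every set of at least
  $\eps^{-4-\delta}$ points of~$\T^3$ has an $\eps$-dense image
  in~$\T^2$ under some integer matrix. The exponent~$4$ cannot be
  lowered.
\end{thm}
\noindent
Here \cite{KL} gives the exponent~$18$ and \cite{Dong} gives the
exponent~$12$.

\subsection*{The exponent when the dimension drops}
Theorem~\ref{test} is a special case of our main result.
\begin{thm}
  \label{main}
  Let $1\le L<N$ and $\delta>0$. For $0<\eps\le1/4$, we have
  \begin{equation*}
    \eps^{-N-1}\ll k_{N,L}(\eps)\ll_\delta\eps^{-N-1-\delta}.
  \end{equation*}
  When $L=1$, the upper bound also holds with $\delta=0$.
\end{thm}
\noindent
The lower bound comes from the rational points of denominator less
than $1/(2\eps)$, as in~\cite{BP}. Notice that the exponent does not
depend on~$L$. Up to a factor~$\eps^{-\delta}$, the number of points
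needed to fill one circle is enough to fill $N-1$ of them at once.

\subsection*{On the proof}
Put $M\approx1/\eps$. A second moment argument shows at best that a
random image of $k$~points misses a proportion $M^L/k$ of the $M^L$
cells of~$\T^L$. To conclude in this way that no cell is missed, one
needs $k\gg M^{2L}$. We use the second moment only to cover
\emph{most} cells, and we do so in~$\T^{L+1}$, the last coordinate
being resolved at scale~$M^{-2}$. There are then $M^{L+2}$ cells. To
avoid any further loss, we split the frequencies into orbits under the
general linear group and apply the Parseval identity once to all the
orbits together.

The remaining holes are removed by subtracting multiples of the last
coordinate from the other ones. If every such shear left a hole, the
uncovered cells would contain a Kakeya configuration modulo some
integer~$\ell$, and a theorem of M.~Dhar~\cite{Dhar} shows that they
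are too few for that. The idea of passing from an almost covering to a
covering through a Kakeya bound is due to O.~Ordentlich, O.~Regev \&
B.~Weiss, who used it in~\cite{ORW} for lattice coverings. See also the
work~\cite{DD} of M.~Dhar \& Z.~Dvir on linear hashing.

The last coordinate need not be well distributed at scale~$M^{-2}$. We
show that, when it is not, $X$ has many points in a single coset of the
$q$-torsion subgroup, for some $q$ between $M$ and~$M^2$. We then keep
only these points and take $\ell=q$. This is why Kakeya bounds to
composite moduli are required.

\subsection*{The other pairs of dimensions}
When $L\ge N$, we do not find the exact exponent, but we come close
to~it.
\begin{thm}
  \label{square}
  Let $L\ge2$ and $1\le N\le L$. For $0<\eps\le1/4$, we have
  \begin{equation*}
    \eps^{-\max(N+1,L)}\ll k_{N,L}(\eps)\ll\eps^{-L-1-\frac1{L-1}}.
  \end{equation*}
\end{thm}
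\noindent
For square matrices, the exponent thus lies between $N+1$ and
$N+1+1/(N-1)$, to be compared with the earlier upper bound~$4N$. When
$L-N$ is large, the exponent is very near the trivial lower bound~$L$.
\begin{thm}
  \label{tall}
  Let $2\le N<L$. For $0<\eps\le1/4$, we have
  $k_{N,L}(\eps)\ll\eps^{-L(1+2^{N-L})}$.
\end{thm}

\subsection*{Notation}
We write $e(u)=\exp(2i\pi u)$, and $\|t\|$ denotes the distance
from~$t$ to~$0$ in a torus, for the supremum norm. The set of
\emph{holes} of $Z\subset\T^L$ at scale~$\rho$ is
\begin{equation*}
  \Ecal(Z,\rho)=\{t\in\T^L:\ \|t-z\|>\rho\text{ for every }z\in Z\}.
\end{equation*}
We set $G_q=\{x\in\T^N: qx=0\}$, and $\ord(x)$ is the order of~$x$.
Haar measure is denoted by~$\meas$ and the number of divisors of~$q$
by~$\tau(q)$. Frequencies are row vectors. Implied constants may depend
on $N$, $L$ and~$\delta$.

\section{Lower bounds and a reduction}

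Deleting a row of~$T$, or embedding $\T^N$ in~$\T^{N+1}$, shows that
\begin{equation}
  \label{monotone}
  k_{N,L}(\eps)\le k_{N,L+1}(\eps),\qquad
  k_{N,L}(\eps)\le k_{N+1,L}(\eps).
\end{equation}
The next lemma contains all the lower bounds we have claimed.
\begin{lem}
  \label{lower}
  For $0<\eps\le1/4$, we have $k_{N,L}(\eps)\gg\eps^{-\max(N+1,L)}$.
\end{lem}
\begin{proof}
  An $\eps$-dense subset of~$\T^L$ has at least $(2\eps)^{-L}$ points.
  Next let $Q$ be the largest integer less than $1/(2\eps)$ and let
  $X=\bigcup_{q\le Q}G_q$. At least $q^{N-1}\varphi(q)$ points have
  order~$q$, so that $|X|\gg Q^{N+1}$. Whatever $T$ is, the first
  coordinate of a point of~$TX$ is a fraction of denominator at
  most~$Q$. It thus avoids the interval $(0,1/Q)$, whose length
  exceeds~$2\eps$.
\end{proof}

For the upper bounds, it is enough to consider rational points.
\begin{lem}
  \label{rational}
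  Assume that every set of $k$~points of $(\Q/\Z)^N$ has an
  $\eps$-dense image in~$\T^L$ under an integer matrix. Then
  $k_{N,L}(2\eps)\le k$.
\end{lem}
\begin{proof}
  Let $X\subset\T^N$ have $k$~points and let $G$ be the group it
  generates. We write $G=G'\oplus G''$, where $G'\subset(\Q/\Z)^N$ is
  finite and $G''$ is free. Select a homomorphism $\lambda:G''\to\Z$
  that vanishes at none of the non-zero $G''$-components of the
  elements of $X-X$. Select then a prime~$p$ that divides neither $|G'|$
  nor the values of~$\lambda$ at these components. The homomorphism
  \begin{equation*}
    \psi:G\to(\Q/\Z)^N,\qquad
    \psi(x'+x'')=x'+(\lambda(x'')/p,0,\ldots,0)
  \end{equation*}
  is injective on~$X$. Hence $T'\psi(X)$ is $\eps$-dense for some
  integer matrix~$T'$.

  Each coordinate of $T'\psi$ is a character of the discrete
  group~$G$. The characters $x\mapsto n\cdot x$ with $n\in\Z^N$
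  separate the points of~$G$, so they are dense in its dual group (this
  is Kronecker's theorem). There is therefore an integer matrix~$T$
  with $\|Tx-T'\psi(x)\|\le\eps$ for every $x\in X$.
\end{proof}

\section{A mean square estimate}
\label{secParseval}

In this section, we assume that $N\ge2$. We fix a non-empty subset~$Y$
of some~$G_P$, and we set
\begin{equation*}
  S(n)=\sum_{y\in Y}e(n\cdot y).
\end{equation*}
This function depends only on $n$ modulo~$P$. The symbol~$\E$ denotes
the average over $g\in\GL_N(\Zm P)$. Such a~$g$ acts on~$G_P$ in the
same way as any integer matrix that lifts it.

\begin{lem}
  \label{Parseval}
  Let $b$ be a non-negative function on~$\Z^N$ such that
  $\sum_{m\in c\Z^N}b(m)\le\beta/c^N$ for every integer $c\ge1$. Then
  \begin{equation*}
    \E\sum_{m\in\Z^N}b(m)|S(mg)|^2\le\zeta(N)\beta|Y|.
  \end{equation*}
\end{lem}
\begin{proof}
  The orbits of $\GL_N(\Zm P)$ on $(\Zm P)^N$ are the sets
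  \begin{equation*}
    \Omega_c=\{n:\gcd(n_1,\ldots,n_N,P)=c\},\qquad c|P,
  \end{equation*}
  and they satisfy
  \begin{equation}
    \label{orbit}
    |\Omega_c|=(P/c)^N\prod_{p|P/c}(1-p^{-N})\ge(P/c)^N/\zeta(N).
  \end{equation}
  When $m$ reduces to an element of~$\Omega_c$, it belongs to $c\Z^N$
  and $mg$ is uniformly distributed over~$\Omega_c$. The quantity to be
  estimated is thus at most
  \begin{equation*}
    \sum_{c|P}\frac{\beta}{c^N|\Omega_c|}\sum_{n\in\Omega_c}|S(n)|^2
    \le\frac{\zeta(N)\beta}{P^N}\sum_{n\in(\Zm P)^N}|S(n)|^2.
  \end{equation*}
  The last sum equals $P^N|Y|$ by the Parseval identity.
\end{proof}

Let us fix a smooth non-negative function~$\omega$ on~$\R$, supported
in~$[-1,1]$ and of integral~$1$. For $H\ge1$, we define on~$\T$ the
function
\begin{equation*}
  V_H(s)=H\sum_{j\in\Z}\omega(H(s+j))
  =\sum_{m\in\Z}\hat\omega(m/H)e(ms).
\end{equation*}
It has integral~$1$, is $\Ocal(H)$, and vanishes when $\|s\|>1/H$. The
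rapid decay of~$\hat\omega$ gives
\begin{equation}
  \label{sigma}
  \sigma(R):=\sum_{j\neq0}|\hat\omega(j/R)|^2\ll\min(R,R^N)
  \qquad(R>0).
\end{equation}

\begin{lem}
  \label{iso}
  For every $M\ge1$, there is an $N\times N$ integer matrix~$g$ such
  that $\meas\Ecal(gY,1/M)\ll M^N/|Y|$.
\end{lem}
\begin{proof}
  The function $F(t)=\sum_{y\in Y}\prod_{i\le N}V_M(t_i-(gy)_i)$
  vanishes on $\Ecal(gY,1/M)$ and has mean value~$|Y|$. Therefore
  \begin{equation*}
    |Y|^2\meas\Ecal(gY,1/M)\le\int_{\T^N}(F-|Y|)^2
    =\sum_{m\in\Z^N}b(m)|S(mg)|^2,
  \end{equation*}
  where $b(0)=0$ and $b(m)=\prod_i|\hat\omega(m_i/M)|^2$ otherwise.
  The sum of~$b$ over $c\Z^N$ is $(1+\sigma(M/c))^N-1\ll(M/c)^N$,
  by~\eqref{sigma}. We apply Lemma~\ref{Parseval} and select a~$g$
  that does at least as well as the average.
\end{proof}

The proof of Theorem~\ref{main} calls for a fibred version of this
lemma. We measure the weight of the differences of small order by
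\begin{equation}
  \label{defDelta}
  \Delta(Y,H)=\frac1{|Y|^2}\sum_{x,y\in Y}
  \biggl(1+\frac{H}{\ord(x-y)}\biggr).
\end{equation}

\begin{thm}
  \label{fibres}
  Let $N=L+1$, $1\le M\le H$ and $\Delta=\Delta(Y,H)$. There exist an
  $L\times N$ integer matrix~$\Phi$, a row vector $\chi\in\Z^N$ and a
  measurable set $\Ucal\subset\T$ with $\meas\Ucal\gg1/\Delta$, having
  the following property. For every $s\in\Ucal$, the set
  \begin{equation*}
    Y_s=\{y\in Y:\|\chi y-s\|\le1/H\}
  \end{equation*}
  is non-empty and satisfies
  $\meas\Ecal(\Phi Y_s,1/M)\ll\Delta M^LH/|Y|$.
\end{thm}
\begin{proof}
  Let $\Phi$ be made of the first $L$ rows of~$g$, and let $\chi$ be
  its last row. For $t\in\T^L$ and $s\in\T$, we put
  \begin{gather*}
    F(t,s)=\sum_{y\in Y}V_H(s-\chi y)\prod_{i\le L}V_M(t_i-(\Phi y)_i),
    \qquad
    f(s)=\sum_{y\in Y}V_H(s-\chi y),\\
    I(s)=\int_{\T^L}(F(t,s)-f(s))^2dt.
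  \end{gather*}

  We first bound~$I$ on average. The function~$f$ is the part of the
  Fourier series of~$F$ whose frequencies have
  $m_1=\dots=m_L=0$. Hence $\int_\T I=\sum_mb(m)|S(mg)|^2$, where $b$
  vanishes at these frequencies and equals
  $|\hat\omega(m_N/H)|^2\prod_{i\le L}|\hat\omega(m_i/M)|^2$ at the
  other ones. We have
  \begin{equation*}
    \sum_{m\in c\Z^N}b(m)
    =\bigl((1+\sigma(M/c))^L-1\bigr)\bigl(1+\sigma(H/c)\bigr).
  \end{equation*}
  By~\eqref{sigma}, this is $\ll(M/c)^LH/c$ when $c\le M$, and
  $\ll(M/c)^NH/M$ when $c>M$. Both quantities equal $M^LH/c^N$.
  Lemma~\ref{Parseval} then yields
  \begin{equation}
    \label{meanI}
    \E\int_\T I\ll M^LH|Y|.
  \end{equation}

  We next consider~$f$. On expanding the square, we find that
  \begin{equation*}
    \int_\T f^2\ll H\,\#\{(x,y)\in Y^2:\|\chi(x-y)\|\le2/H\}.
  \end{equation*}
  If $n$ is uniform in $(\Zm P)^N$, then $n\cdot(x-y)$ is uniform in
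  the subgroup of~$\T$ of order $\ord(x-y)$. It lies within $2/H$
  of~$0$ with probability at most $4/H+1/\ord(x-y)$. The vector~$\chi$
  is uniform in~$\Omega_1$, so by~\eqref{orbit} the corresponding
  probability for~$\chi$ is at most $\zeta(N)$ times as large. It
  follows that
  \begin{equation}
    \label{meanf}
    \E\int_\T f^2\ll\Delta|Y|^2.
  \end{equation}

  By Markov's inequality, we may fix~$g$ so that each of the integrals
  in \eqref{meanI} and~\eqref{meanf} is at most three times its
  average. Let $\Ucal_0=\{s:f(s)\ge|Y|/2\}$. As $f$ has integral~$|Y|$,
  Cauchy's inequality gives
  \begin{equation*}
    \frac{|Y|^2}{4}\le\biggl(\int_{\Ucal_0}f\biggr)^2
    \ll\Delta|Y|^2\meas\Ucal_0.
  \end{equation*}
  We let $\Ucal$ be the set of those $s\in\Ucal_0$ for which
  $I(s)\le2\int_\T I/\meas\Ucal_0$. Its measure is at least half that
  of~$\Ucal_0$, and so is $\gg1/\Delta$. When $s\in\Ucal$, the
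  set~$Y_s$ is non-empty because $f(s)>0$, and $F(\cdot,s)$ vanishes on
  $\Ecal(\Phi Y_s,1/M)$. Consequently
  \begin{equation*}
    \frac{|Y|^2}{4}\meas\Ecal(\Phi Y_s,1/M)\le I(s)\ll\Delta M^LH|Y|,
  \end{equation*}
  as required.
\end{proof}

\section{Differences of small order}

We show here that $\Delta(X,H)$ can be large only if some coset of
some~$G_q$ contains many points of~$X$. The principle of counting cycles
comes from the paper~\cite{AP} by N.~Alon \& Y.~Peres. They work on the
circle, where the hypothesis below always holds with $D=1$.

\begin{lem}
  \label{cycles}
  Let $X\subset(\Q/\Z)^N$ be finite and let $H\ge2$. Assume that
  $|X\cap(x+G_q)|\le Dq$ for every $x\in\T^N$ and every $q\le H$. Then,
  for any even integer $r\ge2$, we have
  \begin{equation*}
    \sum_{\substack{x,y\in X\\ \ord(x-y)\le H}}\frac1{\ord(x-y)}
    \ll_rD|X|^{1+1/r}(\log H)^{2^r/r}.
  \end{equation*}
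\end{lem}
\begin{proof}
  Consider the real symmetric matrix~$A$, indexed by~$X$, with entries
  \begin{equation*}
    A(x,y)=\sum_{\substack{q\le H\\ x-y\in G_q}}\frac1q.
  \end{equation*}
  Our sum is at most the sum of all the entries of~$A$. This is at most
  $|X|$ times the largest eigenvalue of~$A$, and hence at most
  $|X|(\tr A^r)^{1/r}$. We have
  \begin{equation*}
    \tr A^r=\sum_{q_1,\ldots,q_r\le H}
    \frac{\nu(q_1,\ldots,q_r)}{q_1\cdots q_r},
  \end{equation*}
  where $\nu(q_1,\ldots,q_r)$ counts the sequences
  $x_0,x_1,\ldots,x_r=x_0$ of points of~$X$ with
  $x_i-x_{i-1}\in G_{q_i}$ for each~$i$.

  Put $Q_i=\lcm(q_{i+1},\ldots,q_r)$ and $Q_r=1$. Once
  $x_0,\ldots,x_{i-1}$ are known, the point~$x_i$ lies in both
  $x_{i-1}+G_{q_i}$ and $x_0+G_{Q_i}$. It is thus confined to one coset
  of $G_{\gcd(q_i,Q_i)}$, which leaves at most
  $D\gcd(q_i,Q_i)=Dq_iQ_i/Q_{i-1}$ choices. The product of these bounds
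  telescopes, and we obtain
  $\nu(q_1,\ldots,q_r)\le|X|D^rq_1\cdots q_r/Q_0$. Therefore
  \begin{equation*}
    \tr A^r\le|X|D^r\sum_{q_1,\ldots,q_r\le H}
    \frac1{\lcm(q_1,\ldots,q_r)}
    \le|X|D^r\sum_{n\le H^r}\frac{\tau(n)^r}{n}
    \ll_r|X|D^r(\log H)^{2^r}.
  \end{equation*}
  This completes the proof.
\end{proof}

\section{Removing the holes by a shear}

A \emph{direction} in $(\Zm\ell)^n$ is a vector~$u$ such that
$\gcd(u_1,\ldots,u_n,\ell)=1$, taken up to multiplication by a unit. A
\emph{line} in this direction is a set $\{a+ju:j\in\Zm\ell\}$. We quote
Corollary~1.4 of the paper~\cite{Dhar} by M.~Dhar. It builds on the work
of Z.~Dvir~\cite{Dvir} and of J.~Ellenberg, R.~Oberlin \&
T.~Tao~\cite{EOT} for prime moduli, and on that of
B.~Arsovski~\cite{Arsovski} for prime powers.

\begin{lem}[Dhar]
  \label{Kakeya}
  Let $\ell=p_1^{e_1}\cdots p_h^{e_h}$ with primes $p_1>\dots>p_h$, and
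  let $K\subset(\Zm\ell)^n$. Assume that, for a proportion at
  least~$\alpha$ of the directions, some line in that direction
  contains at least $m$~points of~$K$. Then
  $|K|\ge C_{\ell,n}\,\alpha\,m^n$, where
  \begin{equation*}
    C_{\ell,n}=\biggl(\prod_{i<h}(e_i\log p_i+1)
    \prod_{i\le h}2\bigl(e_i+\lceil\log_{p_i}n\rceil\bigr)\biggr)^{-n}.
  \end{equation*}
\end{lem}
\noindent
Given $\gamma>0$, the contribution of~$p^e$ to $1/C_{\ell,n}$ is at
most~$p^{e\gamma}$ for all but finitely many prime powers. Hence
$C_{\ell,n}\gg_{n,\gamma}\ell^{-\gamma}$. When $\ell$ is prime, we have
$C_{\ell,n}\gg_n1$.

\begin{lem}
  \label{shear}
  For every $\gamma>0$, there is a constant $\kappa=\kappa(L,\gamma)>0$
  with the following property. Let $\ell\ge M\ge2$ be integers, let
  $J\subset\Zm\ell$ be non-empty, and let $(Z_j)_{j\in J}$ be subsets
  of~$\T^L$ such that
  \begin{equation*}
    \meas\Ecal(Z_j,1/M)<\kappa\,\ell^{-\gamma}(|J|/\ell)^{L+1}
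    \qquad(j\in J).
  \end{equation*}
  Then there is a vector $w\in\{0,\ldots,\ell-1\}^L$ for which
  $\bigcup_{j\in J}(Z_j-jw/\ell)$ is $3/M$-dense in~$\T^L$.
\end{lem}
\begin{proof}
  Let us set
  \begin{equation*}
    K=\{(a,j)\in(\Zm\ell)^L\times J:\ a/\ell\in\Ecal(Z_j,2/M)\}.
  \end{equation*}
  When $(a,j)\in K$, the cube $a/\ell+[0,1/\ell)^L$ is contained in
  $\Ecal(Z_j,1/M)$. For a given~$j$ these cubes are disjoint, so that
  $|K|<\kappa\,\ell^{-\gamma}|J|^{L+1}$.

  Suppose that, for every~$w$, there is an~$a$ such that
  $(a+jw,j)\in K$ for all $j\in J$. There are at most
  $\ell^{L+1}/\varphi(\ell)$ directions in $(\Zm\ell)^{L+1}$, and the
  vectors $(w,1)$ represent $\ell^L$ distinct ones. Lemma~\ref{Kakeya}
  thus applies with $\alpha=\varphi(\ell)/\ell$ and $m=|J|$. It gives
  $|K|\gg_\gamma\ell^{-\gamma}|J|^{L+1}$, which is a contradiction when
  $\kappa$ is small enough.

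  Hence there is a~$w$ such that, for every~$a$, we can find $j\in J$
  and $z\in Z_j$ with $\|z-jw/\ell-a/\ell\|\le2/M$. The points $a/\ell$
  being $1/M$-dense, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{main}}

The lower bound is in Lemma~\ref{lower}. By~\eqref{monotone}, it is
enough to prove the upper bound when $N=L+1$. We assume that
$0<\delta<1$ and take a large integer~$M$. Let $X\subset(\Q/\Z)^N$ have
exactly
\begin{equation*}
  k=\lceil M^{L+2+\delta}\rceil
\end{equation*}
points. We shall find an integer matrix~$T$ for which $TX$ is
$4/M$-dense. Lemma~\ref{rational} then gives $k_{N,L}(8/M)\le k$, which
is the desired estimate.

\subsection*{Choice of the modulus}
Let us define
\begin{equation}
  \label{defD}
  D=\max_{q\le M^2}\ \max_{x\in\T^N}\frac{|X\cap(x+G_q)|}{q}.
\end{equation}
According to the size of~$D$, we select a set~$Y$, a scale~$H$ and a
modulus~$\ell$.

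\smallskip\noindent\emph{First case: $D\le M^{L+\delta/2}$.}
We take $Y=X$, $H=M^2$ and $\ell=M$. Let $r>4(L+3)/\delta$ be a fixed
even integer. The pairs with $\ord(x-y)>H$ contribute at most~$2$
to~\eqref{defDelta}, and Lemma~\ref{cycles} handles the other ones. We
obtain
\begin{equation*}
  \Delta(Y,H)\ll1+\frac{M^2D}{k}k^{1/r}(\log M)^{2^r/r}
  \ll1+M^{-\delta/4}(\log M)^{2^r/r}\ll1.
\end{equation*}
Moreover $M^LH/|Y|\le M^{-\delta}$.

\smallskip\noindent\emph{Second case: $D>M^{L+\delta/2}$.}
Let $q$ and $x$ realize the maximum in~\eqref{defD}. Translating~$X$
only translates its images, so we may assume that $x=0$. We take
$Y=X\cap G_q$, $H=3q$ and $\ell=q$. We have
$Dq=|Y|\le q^{L+1}$, and this forces $q>M$. The order of a difference of
two points of~$Y$ divides~$q$. Furthermore, for each $c|q$, the
definition of~$D$ shows that at most $|Y|Dc$ pairs of points of~$Y$ have
their difference in~$G_c$. Therefore
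\begin{equation*}
  \Delta(Y,H)\le1+\frac{3q}{|Y|^2}\sum_{c|q}\frac{|Y|Dc}{c}
  =1+3\tau(q).
\end{equation*}
Moreover $M^LH/|Y|=3M^L/D\le3M^{-\delta/2}$.

\smallskip
Put $\gamma=\delta/(4L+16)$. In both cases, we have $Y\subset X$,
$H\ge M$ and
\begin{equation}
  \label{both}
  M\le\ell\le M^2,\qquad\Delta(Y,H)\ll M^\gamma,\qquad
  M^LH/|Y|\ll M^{-\delta/2}.
\end{equation}

\subsection*{Construction of the matrix}
Theorem~\ref{fibres} provides $\Phi$, $\chi$ and~$\Ucal$. On averaging
over~$\theta$, we find a point $\theta\in\T$ such that the set
\begin{equation*}
  J=\{j\in\Zm\ell:\ \theta+j/\ell\in\Ucal\}
\end{equation*}
satisfies $|J|/\ell\ge\meas\Ucal\gg M^{-\gamma}$. For $j\in J$, we put
$Z_j=\Phi Y_{\theta+j/\ell}$. By Theorem~\ref{fibres}
and~\eqref{both}, we have
\begin{equation*}
  \meas\Ecal(Z_j,1/M)\ll M^{\gamma-\delta/2}
  \quad\text{and}\quad
  \ell^{-\gamma}(|J|/\ell)^{L+1}\gg M^{-(L+3)\gamma}.
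\end{equation*}
Since $(L+4)\gamma=\delta/4$, the hypothesis of Lemma~\ref{shear} holds
when $M$ is large. We obtain $w\in\{0,\ldots,\ell-1\}^L$ such that the
points
\begin{equation}
  \label{model}
  \Phi y-jw/\ell\qquad(j\in J,\ y\in Y_{\theta+j/\ell})
\end{equation}
form a $3/M$-dense set.

We claim that there is a point $\theta'\in\T$ such that
\begin{equation}
  \label{window}
  \|\chi y-j/\ell-\theta'\|\le\frac1{\ell M}
  \qquad(j\in J,\ y\in Y_{\theta+j/\ell}).
\end{equation}
In the first case we have $H=\ell M$, and $\theta'=\theta$ is suitable.
In the second case, $\chi y-j/\ell$ is a multiple of~$1/q$ lying within
$1/(3q)$ of~$\theta$. There is only one such multiple, and we call
it~$\theta'$. The left-hand side of~\eqref{window} then vanishes.

We finally view $w$ as a column vector and set
\begin{equation*}
  T=\Phi-w\chi.
\end{equation*}
This is an $L\times N$ integer matrix. The entries of~$w$ are less
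than~$\ell$, so \eqref{window} implies that
\begin{equation*}
  \bigl\|Ty-(\Phi y-jw/\ell)+\theta'w\bigr\|\le1/M
  \qquad(j\in J,\ y\in Y_{\theta+j/\ell}).
\end{equation*}
Every point of a fixed translate of the set~\eqref{model} is thus within
$1/M$ of~$TY$. Hence $TX$ is $4/M$-dense, and the upper bound is proved.

\subsection*{The case $L=1$}
Let $N\ge2$ and let $X\subset(\Q/\Z)^N$ be finite. Take the matrix~$g$
given by Lemma~\ref{iso} with $M=1/\eps$. If the first row of~$g$ does
not send~$X$ onto a $2\eps$-dense set, then $\Ecal(gX,\eps)$ contains
the product of an interval of length~$2\eps$ with~$\T^{N-1}$. This
implies that $\eps\ll\eps^{-N}/|X|$. By Lemma~\ref{rational}, we conclude
that $k_{N,1}(\eps)\ll\eps^{-N-1}$. The proof of Theorem~\ref{main} is
complete.\qed

\section{Proofs of Theorems~\ref{square} and~\ref{tall}}

No spare coordinate is available when $L\ge N$. We replace the shear by
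an integer matrix with small entries, which is built from a random
lattice. In this section $\ell$ is a prime. We start with two auxiliary
facts.

\begin{lem}
  \label{grid}
  Let $N\ge2$ and let $X\subset(\Q/\Z)^N$ be finite and non-empty.
  There is an $N\times N$ integer matrix~$g$ such that the set
  \begin{equation*}
    K=\{a\in(\Zm\ell)^N:\ a/\ell\in\Ecal(gX,2/\ell)\}
  \end{equation*}
  has density $|K|/\ell^N\ll\ell^N/|X|$.
\end{lem}
\begin{proof}
  The cubes $a/\ell+[0,1/\ell)^N$ with $a\in K$ are disjoint and lie in
  $\Ecal(gX,1/\ell)$. It remains to apply Lemma~\ref{iso} with
  $M=\ell$.
\end{proof}

\begin{lem}
  \label{lattice}
  Let $1\le d<L$ and let $\Lambda$ be a random sublattice of~$\Z^L$ of
  index~$\ell^d$. Assume that each non-zero vector of supremum norm
  less than~$\ell$ belongs to~$\Lambda$ with probability at
  most~$\ell^{-d}$. Then, with probability at least~$1/2$, the
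  lattice~$\Lambda$ contains the rows of a non-singular $L\times L$
  matrix whose entries are $\Ocal(\ell^{d/L})$.
\end{lem}
\begin{proof}
  Define $R$ by $(3R)^L=\ell^d/2$, so that $R<\ell$. At most
  $\ell^d/2$ non-zero integer vectors have supremum norm at most~$R$.
  With probability at least~$1/2$, none of them is in~$\Lambda$. By
  Minkowski's second theorem, the last successive minimum of~$\Lambda$
  is then at most $\ell^d/R^{L-1}\ll\ell^{d/L}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{square}]
  By Lemma~\ref{lower} and~\eqref{monotone}, we need only prove the
  upper bound when $N=L$. Let $X\subset(\Q/\Z)^L$ have at least
  $C\ell^L$ points, and take $g$ and~$K$ from Lemma~\ref{grid}. When
  the constant~$C$ is large enough, Lemma~\ref{Kakeya} shows that $K$
  contains a full line in fewer than half of the directions.

  To a random direction~$u$, we associate the lattice
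  $\{m\in\Z^L:m\cdot u\equiv0\bmod\ell\}$. It satisfies the hypothesis
  of Lemma~\ref{lattice} with $d=1$. We can therefore find a
  direction~$u$ in which $K$ contains no line, together with a
  non-singular integer matrix~$B$ such that $Bu\equiv0\bmod\ell$ and
  whose entries are $\Ocal(\ell^{1/L})$.

  Let $t\in\T^L$. We write $t=Bt'$ and select $a$ with
  $\|t'-a/\ell\|\le1/\ell$. Some point $a+ju$ is outside~$K$, so some
  $x\in X$ satisfies $\|gx-t'-ju/\ell\|\le3/\ell$. On applying~$B$,
  which annihilates~$u/\ell$, we get $\|Bgx-t\|\ll\ell^{1/L-1}$. We
  take for~$\ell$ a prime of size a large constant times
  $\eps^{-L/(L-1)}$ and use Lemma~\ref{rational}. This gives
  $k_{L,L}(\eps)\ll\eps^{-L^2/(L-1)}$, and
  $L^2/(L-1)=L+1+1/(L-1)$.
\end{proof}

For the last theorem, we square the density of the holes repeatedly by
random translations. This device is used for linear hashing by N.~Alon,
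M.~Dietzfelbinger, P.\,B.~Miltersen, E.~Petrank \& G.~Tardos
in~\cite{ADMPT}.

\begin{proof}[Proof of Theorem~\ref{tall}]
  Put $d=L-N$. Let $X\subset(\Q/\Z)^N$ have at least
  $C\ell^{N(1+2^{-d})}$ points, and take $g$ and $K_0=K$ from
  Lemma~\ref{grid}. Let $v_1,\ldots,v_d$ be independent uniform elements
  of $(\Zm\ell)^N$, which we view as the columns of a matrix~$V$. We set
  $K_i=K_{i-1}\cap(K_{i-1}-v_i)$ and call $\eta_i$ the density
  of~$K_i$.

  Given $v_1,\ldots,v_{i-1}$, the mean of~$\eta_i$ is $\eta_{i-1}^2$.
  With probability at least~$3/4$, we thus have
  $\eta_i\le4d\,\eta_{i-1}^2$ for every~$i$, and then
  $\eta_d\le(4d\,\eta_0)^{2^d}$. This is less than~$\ell^{-N}$ when $C$
  is large enough, in which case $K_d$ is empty. In other words,
  \begin{equation}
    \label{cube}
    \text{for every $a\in(\Zm\ell)^N$, some $z\in\{0,1\}^d$ satisfies }
    a+Vz\notin K.
  \end{equation}
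  The lattice $\{(m,n)\in\Z^N\times\Z^d:mV\equiv n\bmod\ell\}$ satisfies
  the hypothesis of Lemma~\ref{lattice}. We can therefore fix~$V$ so
  that \eqref{cube} holds and so that there is a non-singular integer
  matrix $(B\,|\,B')$ with entries $\Ocal(\ell^{d/L})$ and
  $BV\equiv B'\bmod\ell$. Here $B$ has $L$~rows and $N$~columns.

  Let $t\in\R^L$. We solve $Ba+B'a'=\ell t$ in real vectors and round
  the solution. This gives $a\in\Z^N$ and $a'\in\Z^d$ with
  $\|B(a+Va')/\ell-t\|\ll\ell^{d/L-1}$. By~\eqref{cube}, there are
  $z\in\{0,1\}^d$ and $x\in X$ such that
  $\|gx-(a+Va'+Vz)/\ell\|\le2/\ell$. Since
  $\|BVz/\ell\|=\|B'z/\ell\|\ll\ell^{d/L-1}$, we conclude that
  \begin{equation*}
    \|Bgx-t\|\ll\ell^{d/L-1}=\ell^{-N/L}.
  \end{equation*}
  We take for~$\ell$ a prime of size a large constant times
  $\eps^{-L/N}$, and Lemma~\ref{rational} ends the proof.
\end{proof}

\begin{thebibliography}{99}

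\bibitem{ADMPT}
N.~Alon, M.~Dietzfelbinger, P.\,B.~Miltersen, E.~Petrank and G.~Tardos,
\emph{Linear hash functions}, J. ACM \textbf{46} (1999), 667--683.

\bibitem{AP}
N.~Alon and Y.~Peres, \emph{Uniform dilations}, Geom. Funct. Anal.
\textbf{2} (1992), 1--28.

\bibitem{Arsovski}
B.~Arsovski, \emph{The $p$-adic Kakeya conjecture}, J. Amer. Math. Soc.
\textbf{37} (2024), 69--80.

\bibitem{BP}
D.~Berend and Y.~Peres, \emph{Asymptotically dense dilations of sets on
the circle}, J. London Math. Soc. (2) \textbf{47} (1993), 1--17.

\bibitem{BF}
K.~Bulinski and A.~Fish, \emph{Glasner property for unipotently
generated group actions on tori}, arXiv:2103.08912.

\bibitem{Dhar}
M.~Dhar, \emph{Maximal and $(m,\epsilon)$-Kakeya bounds over $\Z/N\Z$
for general~$N$}, arXiv:2209.11443.

\bibitem{DD}
M.~Dhar and Z.~Dvir, \emph{Linear hashing with $\ell_\infty$ guarantees
and two-sided Kakeya bounds}, arXiv:2204.01665.

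\bibitem{Dong}
C.~Dong, \emph{On density of infinite subsets I}, Discrete Contin. Dyn.
Syst. \textbf{39} (2019), 2343--2359.

\bibitem{Dvir}
Z.~Dvir, \emph{On the size of Kakeya sets in finite fields}, J. Amer.
Math. Soc. \textbf{22} (2009), 1093--1097.

\bibitem{EOT}
J.~Ellenberg, R.~Oberlin and T.~Tao, \emph{The Kakeya set and maximal
conjectures for algebraic varieties over finite fields}, Mathematika
\textbf{56} (2010), 1--25.

\bibitem{Glasner}
S.~Glasner, \emph{Almost periodic sets and measures on the torus},
Israel J. Math. \textbf{32} (1979), 161--172.

\bibitem{KL}
M.~Kelly and T.\,H.~L\^e, \emph{Uniform dilations in higher dimensions},
J. London Math. Soc. (2) \textbf{88} (2013), 925--940.

\bibitem{ORW}
O.~Ordentlich, O.~Regev and B.~Weiss, \emph{New bounds on the density of
lattice coverings}, J. Amer. Math. Soc. \textbf{35} (2022), 295--308.

\bibitem{Rajchert}
A.~Rajchert, \emph{On the Glasner property of linear maps with prime
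entries on tori}, arXiv:2306.07700.

\bibitem{Shparlinski}
I.\,E.~Shparlinski, \emph{On the Glasner property for matrices with
polynomial entries}, arXiv:2111.05644.

\end{thebibliography}

\end{document}
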